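\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[compact]{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemm}[thrm]{Lemma}
\newtheorem{propo}[thrm]{Proposition}
\newtheorem{coro}[thrm]{Corollary}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Tur\'an Problems for Long Paths and Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P_k$ and $C_k$ be the $r$-uniform linear path and linear cycle with $k$ edges. For fixed $r\ge3$ and large $k$, we determine $\ex_r(n,P_k)$, $\ex_r(n,C_k)$ and all the extremal $r$-graphs for every $n\ge rk$; the problem is trivial for $n<(r-1)k$. For $r=3$ and large $k$ we determine $\ex_3(n,P_k)$ for every $n$.

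Kostochka, Mubayi and Verstra\"ete found these Tur\'an numbers when $n$ is large in terms of $r$ and $k$. We show that for large $k$ their formula holds as soon as $n\ge1.04rk$, and that it can fail at $n=rk$, where new constructions take over. Together with a theorem of Keevash, Lifshitz, Long and Minzer for large $r$, this gives their formula for paths for all $r\ge3$, $k\ge4$ and $n\ge Crk$, with $C$ an absolute constant. The main new tool is a sharp tail inequality for independent random variables.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a family of $r$-sets, called edges. For an $r$-graph $F$, the \emph{Tur\'an number} $\ex_r(n,F)$ is the largest size of an $n$-vertex $r$-graph with no copy of $F$, and the $F$-free $r$-graphs of this size are \emph{extremal}. We study this function for paths and cycles that may occupy most of the $n$ vertices.

\subsection{Paths, cycles and constructions.}
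The \emph{path} $P_k$ has edges $e_1,\dots,e_k$, where consecutive edges share exactly one vertex and other pairs are disjoint. The \emph{cycle} $C_k$ is defined in the same way with indices modulo $k$. They have $(r-1)k+1$ and $(r-1)k$ vertices. Throughout, $F$ is $P_k$ or $C_k$, and $\ell=\lfloor\frac{k-1}2\rfloor$. For $S\subset[n]$, let $A_j(S)$ consist of the $r$-subsets of $[n]$ with at least $j$ vertices in $S$.

Let $G_1$ be $A_1(S)$ with $|S|=\ell$, to which we add, if $k$ is even, all $r$-sets disjoint from $S$ that contain a fixed pair outside $S$. Its size is
\[
N_1=\binom nr-\binom{n-\ell}r+\begin{cases}0&\text{if $k$ is odd,}\\ \binom{n-\ell-2}{r-2}&\text{if $k$ is even.}\end{cases}
\]
For $2\le j\le r$, put $s_j=(j-1)k$ if $F=P_k$ and $s_j=(j-1)k-1$ if $F=C_k$. Let $G_j=A_j(S)$ with $|S|=s_j$, which has size
\[
N_j=\sum_{i=j}^r\binom{s_j}i\binom{n-s_j}{r-i}.
\]
All these $r$-graphs are $F$-free. A path or cycle in $G_1$ has at most $2\ell$ edges meeting $S$, and at most one other edge, which requires $k$ to be even. A copy of $F$ in $G_j$ would use at least $jk-(k-1)$ vertices of $S$ if it is a path, and at least $jk-k$ if it is a cycle.

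\subsection{The extremal function for long paths and cycles.}
For graphs, the problem goes back to Erd\H os and Gallai~\cite{EG}. For $k\ge4$ and $n$ large in terms of $r$ and $k$, the formula
\begin{equation}\label{old}
\ex_r(n,F)=N_1
\end{equation}
was proved by F\"uredi, Jiang and Seiver~\cite{FJS} for paths with $r\ge4$, and by F\"uredi and Jiang~\cite{FJ} for cycles with $r\ge5$. Kostochka, Mubayi and Verstra\"ete~\cite{KMV} proved it for all $r\ge3$, with the single exception of $C_4$ for $r=3$. Keevash, Lifshitz, Long and Minzer~\cite{KLLM}, answering a conjecture from~\cite{FJS}, found an absolute constant $C_0$ such that \eqref{old} holds for paths whenever $C_0\le r\le n/(C_0k)$. Their theorem leaves out small uniformities, and does not reach the range where $F$ covers most of the vertices. Our main result covers both situations when $k$ is large.

\begin{thrm}\label{main}
For every $r\ge3$ there is $k_0(r)$ such that for all $k\ge k_0(r)$ and $n\ge rk$,
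\[
\ex_r(n,F)=\max\{N_1,N_2,\dots,N_r\},
\]
and every extremal $r$-graph is isomorphic to one of $G_1,\dots,G_r$.
\end{thrm}

\begin{coro}\label{cor}
$(a)$ If $r\ge3$, $k\ge k_0(r)$ and $n\ge1.04rk$, then \eqref{old} holds for paths and for cycles, and $G_1$ is the only extremal $r$-graph.\\
$(b)$ There is an absolute constant $C$ such that $\ex_r(n,P_k)=N_1$ for all $r\ge3$, $k\ge4$ and $n\ge Crk$.
\end{coro}

\noindent{\bf Remarks.}

(1) The constant $1.04$ cannot be replaced by $1$. For $r=14$, $n=14k$ and large $k$, the density of $G_{10}$ exceeds $0.4$, while $G_1$ and every $F$-free union of disjoint cliques have density below $0.4$. This contrasts with the Erd\H os Matching Conjecture, where only the two extreme constructions occur.

(2) For $r\ge4$ we do not determine $\ex_r(n,F)$ in the window $(r-1)k\le n<rk$. We conjecture that there it is asymptotic to the largest of $N_1,\dots,N_{r-1}$ and $\binom{(r-1)k}r+\binom{n-(r-1)k}r$. Our proof uses regularity, so $k_0(r)$ is very large.

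\subsection{The extremal function for triple systems.}
For $r=3$ we close the window, with the help of a tiling theorem of Han, Sun and Wang~\cite{HSW}. Let $\xi=2.583\ldots$ be the root of $x^3-(x-\frac12)^3=8+(x-2)^3$ in $[2,3]$.

\begin{thrm}\label{triple}
Let $r=3$ and let $k$ be sufficiently large. Then
\[
\ex_3(n,P_k)=\max\Big\{\binom{2k}3+\binom{n-2k}3,\ N_1\Big\}\qquad\text{for }2k\le n\le3k,
\]
and $\ex_3(n,P_k)=N_1$ for $n\ge3k$. Every extremal $3$-graph is $G_1$ or the disjoint union of two cliques, one of them on $2k$ vertices. Moreover $\ex_3(n,C_k)\sim\ex_3(n,P_k)$ as $k\to\infty$, uniformly in $n\ge2k$. For fixed $\eps>0$ and large $k$, formula \eqref{old} holds for both $P_k$ and $C_k$ if $n\ge(\xi+\eps)k$, and fails for both if $2k\le n\le(\xi-\eps)k$.
\end{thrm}

\subsection{Relation to the matching problem.}
The passage from fractional covers to tail inequalities is due to Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS}. Recently Vlassis and Thomas~\cite{VT} proved a conjecture of Gaffke, from which Fu et al.~\cite{Fu} derived sharp tail bounds for sums. Cao, Liu and Zhang~\cite{CLZ} and Chi, Sun and Wang~\cite{CSW} went from such bounds to stability, and then to exact results on the Erd\H os Matching Conjecture; the second paper settles it for large matchings. We follow the same outline, with components handled as in \L uczak's method~\cite{Luczak}. For paths the sum is replaced by a non-linear function, whose tail can be maximized by distributions that play no role for matchings. A separate argument is needed when $n/k$ is unbounded.

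\subsection{Organization.}
Section~\ref{tail} proves the tail inequality, and Sections~\ref{regular} and~\ref{complete} contain the embedding lemmas. In Section~\ref{proofmain} we prove Theorem~\ref{main} and Corollary~\ref{cor}, passing from asymptotics and stability to the exact result. Theorem~\ref{triple} is proved in Section~\ref{prooftriple}.

\section{Notation and terminology}

\subsection{General notation.}
The uniformity $r\ge3$ is fixed. We work with sequences of $n$-vertex $r$-graphs $H$ with $k\to\infty$, and asymptotic notation refers to this limit. We write $H-Q$ for the set of edges disjoint from $Q$, and $H[Q]$ for the set of edges inside $Q$. A \emph{sub-edge} is an $(r-1)$-subset of an edge. \emph{Ends} of a path are distinct vertices of degree one, one in the first edge and one in the last. A $P_k$-free $r$-graph is $C_{k+1}$-free, so asymptotic statements need only be proved for cycles.

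By \cite[Lemma 3.2]{KMV}, a non-empty $C_k$-free $r$-graph has a sub-edge lying in fewer than $rk$ edges. Deleting these edges and repeating gives the following.

\begin{lemm}\label{assign}
If $H$ is $C_k$-free, then each edge can be assigned to one of its sub-edges so that every sub-edge receives fewer than $rk$ edges. In particular $|H|\le rk\binom n{r-1}$.
\end{lemm}

\subsection{Weights.}
For $x\in[0,\infty)^r$ let
\[
\phi(x)=\min_{a<b}\Big(x_1+\dots+x_r-\frac{x_a+x_b}2\Big),
\]
so the two largest coordinates count half. A weighting $w$ of the vertices \emph{covers} an edge $e$ if $\phi((w(v))_{v\in e})\ge1$. Let $\Phi(\mu)$ be the supremum of $\Prob(\phi(X_1,\dots,X_r)\ge1)$ over i.i.d.\ variables $X_i\in[0,2]$ of mean at most $\mu$. The set $\{\phi\ge1\}$ is closed. So by weak compactness, laws of mean at most $\mu+o(1)$ give probability at most $\Phi(\mu)+o(1)$, and if this probability tends to $\Phi(\mu)$, then every weak limit of the laws attains $\Phi(\mu)$.

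Put $a_1=2$ and $a_j=1/(j-1)$ for $2\le j\le r$. For $\mu\le1/(r-1)$, let $\nu_j$ be the law on $\{0,a_j\}$ with mean $\mu$. Under $\nu_j$ the event $\phi\ge1$ has probability
\[
b_j(\mu)=\Prob(\Bin(r,\mu/a_j)\ge j),
\]
which is also the limiting density of $G_j$ when $k/n\to\mu$. Let $b(\mu)=\max_jb_j(\mu)$, and call $j$ \emph{optimal} if $b_j(\mu)=b(\mu)$.

\section{A tail inequality}\label{tail}

Throughout this section $0<\mu\le1/r$.

\begin{thrm}\label{tailthm}
We have $\Phi(\mu)=b(\mu)$, and the only laws attaining this value are the $\nu_j$ with $j$ optimal.
\end{thrm}

\subsection{Gaffke's statistic.}
Let $E_0,\dots,E_r$ be independent exponential variables of mean one. For $x\in[0,\infty)^r$ put
\[
K(x)=\Prob\Big(\sum_{i=1}^r(x_i-1)E_i\le E_0\Big).
\]

\begin{thrm}[Vlassis and Thomas~\cite{VT}]\label{vt}
If $X_1,\dots,X_r$ are independent and non-negative with means at most $1$, then $\Prob(K(X)\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.
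\end{thrm}

The function $K$ is continuous, and it is strictly decreasing in every coordinate where $\max x_i>1$. Suppose $x$ has $j$ coordinates equal to $a_j$ and the others zero. Since $(E_1+\dots+E_j)/(E_0+\dots+E_r)$ is distributed as the $j$th smallest of $r$ uniform variables, $K(x/\mu)=b_j(\mu)$. Call such an $x$ a \emph{corner} if $j$ is optimal. The next lemma is the heart of the paper. Its use of unimodality is in the spirit of Sz\'ekely and Bakirov~\cite{SB}.

\begin{lemm}\label{corner}
If $\phi(x)\ge1$, then $K(x/\mu)\le b(\mu)$, with equality only at corners.
\end{lemm}

\begin{proof}
Put $\lambda=1/\mu\ge r$, and let $x$ maximize $K$ subject to $x\ge0$ and $\phi(x)\ge\lambda$. By monotonicity and compactness the maximum is attained, and $\phi(x)=\lambda$. Assume $x_1\ge\dots\ge x_r$, so that $x_1>1$. It suffices to show that the positive coordinates of $x$ are equal. Suppose they are not; in particular $x_2>0$.

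Put $x_0=0$ and $y_i=x_i-1$, and view $K=\Prob(Z\le0)$, where $Z=\sum_{i=0}^ry_iE_i$, as a function of $y_0,\dots,y_r$. The variable $Z$ has a positive, continuous, log-concave density $f$, and characteristic function $\chi(s)=\prod_i(1-\mathrm isy_i)^{-1}$. For real $y$ define
\[
g(y)=\int_0^\infty f(-yt)e^{-t}\,dt=\frac1{2\pi}\int_{\mathbb R}\frac{\chi(s)}{1-\mathrm isy}\,ds,
\]
the density at $0$ of $Z+yE$, where $E$ is a further independent exponential. Differentiating under the expectation gives $\partial K/\partial y_i=-g(y_i)$. Integrating $\chi'$ and $(s\chi)'$ over $\mathbb R$ gives
\begin{equation}\label{ident}
\sum_{i=0}^ry_ig(y_i)=0\qquad\text{and}\qquad\sum_{i=0}^rg(y_i)=rg(0).
\end{equation}

By a theorem of Ball~\cite{Ball} (see \cite[Section 2.5]{BGVV}), if $R$ is an integrable log-concave function with $R(0)>0$, then $u\mapsto1/\int_0^\infty R(tu)\,dt$ is convex. Taking $R(u_1,u_2)=f(-u_1)e^{-|u_2|}$ and $u=(y,1)$ shows that $\psi=1/g$ is convex. It is not constant on any interval, because $g$ is analytic on both open half-lines and tends to $0$ at $\pm\infty$.

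\medskip\noindent{\bf Claim 1.} {\it $K$ is twice continuously differentiable near $x$, and $y_i\ge0$ and $\psi'(y_i)>0$ whenever $x_i>0$. Also, $g(y_i)$ takes the same value for all $i$ with $0<x_i<x_2$.}

{\it Proof.} The constraints are linear. So the Karush--Kuhn--Tucker conditions give $\Lambda>0$ and a convex combination $c$ of the gradients of those linear forms defining $\phi$ that are minimal at $x$, with $g(y_i)\ge\Lambda c_i$ for $1\le i\le r$ and equality when $x_i>0$. Here $c_i\le1$, $\sum c_i=r-1$, $\sum c_ix_i=\lambda$, and $c_i=1$ if $x_i<x_2$. This gives the last assertion. By \eqref{ident},
\[
rg(0)=\sum_{i=0}^rg(y_i)=\sum_{i=0}^rx_ig(y_i)=\Lambda\lambda,
\]
so $g(0)\ge\Lambda$. Also $g(-1)\ge\Lambda$: this is immediate if $x_r=0$, and otherwise the display gives $g(-1)=\Lambda(\lambda-r+1)$. Thus
\begin{equation}\label{level}
g(y_i)\le\Lambda\le\min\{g(-1),g(0)\}\qquad\text{whenever }x_i>0.
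\end{equation}
If $y_2=\dots=y_r=0$, then $f$ has its unique maximum at $0$, so $g(-1)<g(0)=g(y_2)$, contrary to \eqref{level}. Hence at least three of $y_0,\dots,y_r$ are non-zero. So $s\chi(s)$ is integrable, $g$ is $C^1$ and $K$ is $C^2$. Finally, $\psi<1/\Lambda$ on $(-1,0)$ by convexity and \eqref{level}, which yields $y_i\ge0$ and $\psi'(y_i)>0$. \hfill$\Box$

\medskip
Write $g[y,z]=(g(y)-g(z))/(y-z)$ and $g[y,y]=g'(y)$, and similarly for $\psi$. Differentiating the Fourier formula for $g$, we get
\begin{equation}\label{hess}
\frac{\partial^2K}{\partial y_i\,\partial y_l}=\begin{cases}-g[y_i,y_l]&\text{if }i\ne l,\\-2g'(y_i)&\text{if }i=l.\end{cases}
\end{equation}

\noindent{\bf Claim 2.} {\it For some $2\le j<r$ we have $x_1=\dots=x_j>x_{j+1}\ge1$, and all later coordinates are zero.}

{\it Proof.} Suppose $x_1>x_2$, and let $q$ coordinates equal $x_2$. Increase $x_1$ at rate $1/g(y_1)$, and decrease these $q$ coordinates at rate $1/(qg(y_2))$. Near $x$, the function $\phi$ is affine along this line and at most $\sum c_ix_i$, which stays equal to $\lambda$. So $\phi$ is constant there. By \eqref{hess}, the second derivative of $K$ along the line is
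\[
2\psi'(y_1)+(1+1/q)\psi'(y_2)-2\psi[y_1,y_2].
\]
This is positive by convexity and Claim 1, a contradiction. So $x_1=x_2$. By Claim 1, all coordinates in $(0,x_2)$ are equal and at least $1$. If $x_i$ and $x_l$ were two of them, then increasing one and decreasing the other at unit rate would preserve $\phi$ and give second derivative $-2g'(y_i)>0$. \hfill$\Box$

\medskip
Put $m=j-1$ and $\delta=\lambda-r\ge0$. Consider the segment of vectors with $j$ coordinates equal to $y+1$, one equal to $z+1$ and the rest zero, where $0\le z\le y$ and $my+z=r-j+\delta$. On it $\phi=\lambda$. We use $z$ as the parameter, so that $K'=\frac jmg(y)-g(z)$, where $g$ is computed at the current point. Let $z_0$ correspond to $x$. It is a critical point, since $x$ may be moved in both directions along this line.

\medskip\noindent{\bf Claim 3.} {\it If $z=0$ is a critical point, then $\delta=0$. At a critical point with $0<z<y$, the sign of $K''$ is the sign of}
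\[
\Theta(z)=\frac{\delta y}{z(z+1)}+\frac\delta{m(y+1)}-1+\frac{z-m}{m^2(y+1)}-\frac{j^2z}{m^2(y-z)}.
\]

{\it Proof.} At a critical point, multiply $K$ and $g$ by a positive constant so that $g(y)=m$ and $g(z)=j$. Exactly $r-j$ of the $y_i$ equal $-1$, and \eqref{ident} gives $(r-j)g(-1)=j(r-j+\delta)$. Since $K$ is homogeneous of degree zero in $y_0,\dots,y_r$, Euler's identity gives $\sum_ly_l\,\partial^2K/\partial y_i\partial y_l=g(y_i)$. For $i=1$ and $i=j+1$, by \eqref{hess}, this reads
\[
-(j+1)yg'(y)=m-\frac z{y-z}+\frac{my+z+m\delta}{y+1},\qquad
-2zg'(z)=j\Big(\frac\delta{z+1}-\frac z{y-z}\Big).
\]
The second equation proves the first assertion. Substituting both into
\[
K''=-\frac{j(j+1)}{m^2}g'(y)-2g'(z)-\frac{2j}{m(y-z)}
\]
gives $K''=j\Theta(z)/y$. \hfill$\Box$

\medskip
The function $\Theta$ is strictly decreasing. Indeed $dy/dz=-1/m$, so its first two terms together have derivative at most $-\frac\delta{mz(z+1)}+\frac\delta{m^2(y+1)^2}\le0$. The fourth term has derivative at most $\frac2{m^2(y+1)}$, and the last at most $-\frac4{m^2(y+1)}$.

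At the end $z=y$ of the segment we have $K'>0$. As $z_0$ is a maximum, $K$ has a local minimum $z_1$ strictly between $z_0$ and this end, and $\Theta(z_1)\ge0$. If $z_0>0$, then $\Theta(z_0)\le0$, contradicting monotonicity. If $z_0=0$, then $\delta=0$, so $\Theta$ is negative throughout, again a contradiction.
\end{proof}

\subsection{The case of equality.}

\begin{lemm}\label{strict}
Let $X_1,\dots,X_r\in[0,2]$ be independent with means at most $\mu$. Then $\Prob(\phi(X)\ge1)\le b(\mu)$. The inequality is strict if there is a compact set $I\subset(0,2]$ with $\Prob(X_r\in I)>0$ such that no corner $x$ in the support of $X$ has $x_r\in I$.
\end{lemm}

\begin{proof}
The bound follows from Theorem~\ref{vt} and Lemma~\ref{corner}. Given $I$, let $X'$ be obtained from $X$ by replacing $X_r$ with $X_r-\eps1_I(X_r)+\eps\Prob(X_r\in I)$. For small $\eps>0$ this variable is non-negative and has the same mean. The part of the support where $\phi\ge1$ is compact. Where $x_r\in I$ on this part, $K(x/\mu)$ is bounded away from $b(\mu)$, and this survives a small perturbation. Elsewhere on it, $x_r$ increases by a fixed amount. So there is $\alpha<b(\mu)$ such that $\phi(X)\ge1$ implies $K(X'/\mu)\le\alpha$, and Theorem~\ref{vt} applies.
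\end{proof}

\begin{proof}[Proof of Theorem~\ref{tailthm}]
Only the characterization remains. A law attaining $b(\mu)$ has mean $\mu$, since $b$ is strictly increasing. By Lemma~\ref{strict} it is supported on $0$ and the $a_j$ with $j$ optimal, so it is a mixture of the corresponding $\nu_j$. Suppose $\nu_j$ and $\nu_{j'}$ both occur, with $j<j'$. Each product of components of the mixture gives probability at most $b(\mu)$, so each gives exactly $b(\mu)$. For $\nu_j\times\dots\times\nu_j\times\nu_{j'}$ this contradicts Lemma~\ref{strict} with $I=\{a_{j'}\}$, as $j'\ge2$.
\end{proof}

\subsection{The optimal indices.}
For $j\ge2$ put $p=(j-1)\mu$, $h_i=\Prob(\Bin(r-1,p)\ge j-i)$ and $\beta=h_1-h_0$. For $1\le i\le j$ put $\sigma_i=2\min\{i,j-1\}-2$. By concavity,
\begin{equation}\label{b1}
b_1(\mu)\ge1-e^{-r\mu/2}>0.39\,r\mu.
\end{equation}

\begin{lemm}\label{opt}
Suppose $j\ge2$ is optimal. Then\\
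$(a)$ $4\le j\le r-1$;\qquad $(b)$ $h_i-h_1<\sigma_i\beta$ for $2\le i\le j$;\qquad $(c)$ $r\mu>25/26$.
\end{lemm}

\begin{proof}
The derivative of $b_j$ is proportional to $p^{j-1}(1-p)^{r-j}$, so $b_j$ is convex on $[0,1/r]$, while $b_1$ is concave. Both vanish at $0$, so $b_j/b_1$ is increasing. We also use an inequality of Anderson and Samuels~\cite{AS}: if $m\ge rp$ is an integer, then $\Prob(\Bin(r,p)>m)\le\Prob(\mathrm{Poi}(rp)>m)$.

(a) At $\mu=1/r$ we have $b_2\le1-2/e$, $b_3\le1-5/e^2$ and $b_r<1/e$. All three are less than $0.39$.

(b) For $i\le j-1$, give $X_1,\dots,X_{r-1}$ the law $\nu_j$, and let $X_r$ have mean $\mu$ and values $0$ and $(2i-1)a_j<2$. Then $\phi(X)\ge1$ if $j$ of the first $r-1$ variables are positive, or if $X_r$ and $j-i$ of them are. Lemma~\ref{strict} gives $h_0+(h_i-h_0)p/(2i-1)<b_j=h_0+\beta p$, as required.

For $i=j$, note that the ratios of consecutive probabilities of $\Bin(r,p)$ beyond $j$ are at most $\frac{j-1}{j+1}$. Hence $rp\beta=j\Prob(\Bin(r,p)=j)\ge\frac{2j}{j+1}b_j$. By \eqref{b1} and $j\ge4$,
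\[
(2j-3)\beta>0.39\cdot\frac{2j(2j-3)}{j^2-1}>1,
\]
so $h_j-h_1\le1-\beta<(2j-4)\beta$.

(c) It suffices to show that $b_j<b_1$ at $r\mu=25/26$ for $m=j-1\ge3$. Put $\pi_m=e^{-m}m^m/m!$, so that $\pi_m\ge0.388/\sqrt m$ by Stirling's formula. Write $\Prob(\mathrm{Poi}(m)>m)=\frac12-(1-\theta_m)\pi_m$. Ramanujan's sequence $\theta_m$ is decreasing~\cite{Watson}, so $\theta_m\le\theta_1=e/2-1<0.36$. Differentiating the Poisson tail in its mean, and using $e^v(1-v)\ge e^{-0.52v^2}$ for $0\le v\le1/26$, we get
\[
b_j\le\frac12-\pi_m\Big(0.64+m\int_0^{1/26}e^{-0.52mv^2}dv\Big).
\]
For $m\le100$ the bracket is at least $0.64+0.0374m\ge0.3094\sqrt m$. For $m>100$ it is at least $0.374\sqrt m$, as we see by integrating only up to $10/(26\sqrt m)$. So $b_j\le0.38<1-e^{-25/52}\le b_1$.
\end{proof}

\section{Cycles from regular tuples}\label{regular}

A tuple of $r$ disjoint $m$-sets is \emph{$\eps$-regular} if any subsets of them of size at least $\eps m$ span a density of transversal edges within $\eps$ of the density of the whole tuple. We use the weak regularity lemma~\cite{Chung}: for each $\eps>0$, every large $r$-graph has $t$ disjoint \emph{clusters} of equal size, covering all but fewer than $t$ vertices, with $1/\eps\le t\le t_0(\eps,r)$, such that all but $\eps t^r$ of the $r$-tuples of clusters are $\eps$-regular.

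\subsection{Growing a cycle.}
Let $U_0,U_1,\dots,U_q=U_0$ be $m$-sets of vertices of $H$, with consecutive sets disjoint. Let $H_1,\dots,H_q\subset H$, where every edge of $H_i$ has exactly one vertex in each of $U_{i-1}$ and $U_i$. Indices are taken modulo $q$. A path $e_a,e_{a+1},\dots,e_b$ with fewer than $q$ edges is \emph{proper} if $e_i\in H_i$ and $e_i\c\allowbreak\cap e_{i+1}\subset U_i$ for all relevant $i$.

\begin{lemm}\label{grow}
Fix positive $d,\eta,\eps$ with $\eps<d\eta/6$ and $d\le1$. Let $q\ge4$, $n\to\infty$, $m=\Omega(n)$ and $D/n^{r-3}\to\infty$. Suppose that each pair in $U_{i-1}\times U_i$ lies in at most $D$ edges of $H_i$. Suppose also that whenever $Q$ is empty or the vertex set of a proper path, the following holds for all $i$:
\begin{itemize}
\item[$(*)$] $|U_i\setminus Q|\ge\eta m$, and for all $X\subset U_{i-1}\setminus Q$ and $Y\subset U_i\setminus Q$ of size at least $\eps m$, at least $dD|X||Y|$ edges of $H_i-Q$ meet both $X$ and $Y$.
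\end{itemize}
Then $H$ contains $C_q$ and $C_{q+1}$.
\end{lemm}

\begin{proof}
Call $x\in U_{i-1}$ and $y\in U_i$ \emph{$Q$-partners in $H_i$} if they lie in at least $dD/2$ edges of $H_i-Q$. One of these edges avoids any prescribed $O(1)$ further vertices, since each such vertex lies in at most $n^{r-3}$ of them. A vertex is \emph{$Q$-good for $H_i$} if it has at least $3\eps m$ such partners. By $(*)$, at least $d|X||Y|/2$ pairs in $X\times Y$ are partners. Hence fewer than $\eps m$ vertices in each of $U_{i-1}\setminus Q$ and $U_i\setminus Q$ fail to be $Q$-good for $H_i$.

We build a proper path by adding edges alternately at its two ends. We maintain that each end is $Q$-good for the next $H_i$ in its direction, where $Q$ is the vertex set of the path just before that end was created. The first edge exists by $(*)$ with $Q=\emptyset$. Suppose we must extend at the end $x$, and let $Q'$ be the current vertex set. Then $|Q'\setminus Q|\le2r$. So $x$ has a $Q$-partner $y\notin Q'$ that is $Q'$-good for the following graph, and some edge through $x$ and $y$ meets $Q'$ only in $x$. We add this edge.

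Stop when the path has $q-3$ edges and vertex set $Q'$. For some $i$, the two ends have sets of partners $X\subset U_{i-1}\setminus Q'$ and $Y\subset U_i\setminus Q'$, each of size at least $\eps m$. Let $H'$ consist of the edges of $H_i-Q'$ that meet $X$ and $Y$. Then $|H'|/n^{r-1}\to\infty$, so some $e\in H'$ has each of its pairs in more than $rn^{r-3}$ edges of $H'$. Let $u\in X$, $u'\in Y$ and $z$ be three vertices of $e$. Then $u$ and $u'$ are the ends of the one-edge path $e$, and also of a two-edge path in $H'$ with middle vertex $z$. In either case, join $u$ and $u'$ to the ends of the long path by two more edges.
\end{proof}

\subsection{Fractional covers.}

\begin{lemm}\label{cover}
Let $H$ be $C_k$-free with $n=O(k)$. There are $k'\sim k$, a partition $V_1,V_2,\dots$ of $V(H)$ and a weighting $w:V(H)\to[0,2]$ with the following properties. Each part has total weight at most $k'$ and at most $(r-1)k'$ vertices of positive weight. All but $o(k^r)$ edges lie inside a part and are covered by $w$.
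\end{lemm}

\begin{proof}
We may assume $n\ge k$. Fix a small $\eta>0$, and apply the regularity lemma with $\eps$ much smaller than $\eta$, obtaining $t$ clusters of size $m$. Let $R$ be the $r$-graph of $\eps$-regular tuples of density at least $\eta$. All but $O(\eta n^r)$ edges of $H$ belong to tuples of $R$.

For a component $R'$ of $R$, take a non-negative weighting of its clusters that covers all its edges and has minimum total weight $\tau$. By minimality no weight exceeds $2$. The dual linear program has a variable $y(e,ab)\ge0$ for each $e\in R'$ and each pair $ab\subset e$. This variable puts load $y(e,ab)/2$ on $a$ and on $b$, and load $y(e,ab)$ on each other cluster of $e$. In an optimal solution every cluster has load at most $1$, and $\sum y(e,ab)=\tau$. The total load is $(r-1)\tau$. So by complementary slackness, at most $(r-1)\tau$ clusters have positive weight.

We claim that $\tau m\le(1+\eta)k$. Suppose not, and let $q\in\{k-1,k\}$ be even. Take a closed walk of even length $O_t(1)$ through all the clusters of $R'$, in which each step joins two clusters of a specified edge of $R'$. For each $(e,ab)$, insert $y(e,ab)q/(2\tau)+O_t(1)$ round trips from $a$ to $b$ and back within $e$, so that the total length is $q$. Let $U_i$ be the $i$th cluster of the walk, and let $H_i$ consist of the transversal edges of the tuple specified at step $i$.

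A proper path uses at most $q/\tau+O_t(1)\le(1-\eta/2)m$ vertices of any cluster. By regularity, Lemma~\ref{grow} applies with $D=m^{r-2}$, $d=(\eta/2)^{r-1}$ and $\eta/2$ in place of $\eta$. It yields $C_k$, a contradiction.

Let the parts be the unions of the components, and give each vertex the weight of its cluster. The remaining vertices form one more part, of weight zero. Now let $\eta\to0$ slowly.
\end{proof}

\subsection{Hypergraphs with small degrees.}

\begin{lemm}\label{spread}
For each $\eps_0>0$ there is $\zeta>0$ such that the following holds. If $n/k\to\infty$ and $H$ is $C_k$-free with maximum degree at most $\zeta n^{r-1}$, then $|H|\le\eps_0kn^{r-1}$ for large $k$.
\end{lemm}

\begin{proof}
Suppose $|H|>\eps_0kn^{r-1}$, and assign edges to sub-edges as in Lemma~\ref{assign}. Choosing $Y\subset V(H)$ at random, we may assume that at least $2^{-r}|H|$ edges are assigned to a sub-edge inside $Y$ and have their last vertex outside $Y$. Put $\kappa=\lceil2^{-r-1}\eps_0k\rceil$, and let $G$ consist of the sub-edges that receive at least $\kappa$ such edges. Then $|G|\ge cn^{r-1}$, where $c=2^{-r-1}\eps_0/r$.

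Apply the regularity lemma to the $(r-1)$-graph $G$ on $Y$, with $\eps$ much smaller than $c$. We get an $\eps$-regular tuple $(Y_1,\dots,Y_{r-1})$ of density at least $c$, with clusters of size $m\ge\theta n$, where $\theta>0$ depends only on $\eps_0$ and $r$. Let $H^*$ consist of exactly $\kappa$ of the above edges for each transversal member of $G$ in this tuple.

Let $q\in\{k-1,k\}$ be even, let $U_i$ alternate between $Y_1$ and $Y_2$, and put $H_i=H^*$ and $D=\kappa m^{r-3}$. Subsets $X_1\subset Y_1$ and $X_2\subset Y_2$ of size at least $\eps m$ are both met by at least $(c-\eps)D|X_1||X_2|$ edges of $H^*$. A set $Q$ of at most $rk=o(m)$ vertices meets at most $rk\zeta n^{r-1}$ edges, which is less than $cD\eps^2m^2/4$ if $\zeta$ is small. So Lemma~\ref{grow} applies with $d=c/2$ and $\eta=1/2$, and gives $C_k\subset H$.
\end{proof}

\section{Completing paths and cycles}\label{complete}

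Fix $3\le j\le r$, and let $n/k\to x<\infty$, where $x>r-1$ if $j<r$. Let $|S|\sim(j-1)k$. Call the members of $A_j(S)\setminus H$ \emph{missing}, and suppose that there are $o(n^r)$ of them. Let $\gamma>0$ be small in terms of $r$ and $x$. Let $T$ be a set of $o(n)$ vertices that includes every vertex lying in at least $\gamma n^{r-1}$ missing sets.

A \emph{unit} is a path $Q\subset H$ together with two ends outside $T$; if $j=r$, the ends must lie in $S$. If $Q$ has $q$ edges, and $\iota$ of its ends lie outside $S$, its \emph{saving} is
\[
(j-1)q+1-|V(Q)\cap S|-\iota.
\]
A \emph{one-ended unit} is defined in the same way, with only one end specified.

\begin{lemm}\label{span}
Suppose there are vertex-disjoint units with $o(n)$ vertices in all, which cover $T\cap S$ and have total saving at least $s_j+1-|S|$. Then $F\subset H$. If $F=P_k$, one of the units may be one-ended.
\end{lemm}

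\begin{proof}
Call an $r$-set \emph{standard} if it has exactly $j$ vertices in $S$. For a vertex outside $T$, only an $O(\gamma)$ fraction of the standard sets through it are missing. This allows the following greedy steps, in which all new vertices are chosen outside $T$.

First, extend each end outside $S$ by a standard edge, to a new end in $S$. Next, join the units into a single path $P$ by two-edge paths of standard edges with middle vertices in $S$; a one-ended unit is placed first. (If there are no units, let $P$ be one standard edge.) Finally, add a standard edge if necessary, so that $P$ has $q=o(n)$ edges and $k-q=2m$ is even. These steps preserve the total saving, so
\[
|S\setminus V(P)|\ge s_j-(j-1)q.
\]
The right side is $2m(j-1)$ if $F=P_k$, and $2m(j-1)-1$ if $F=C_k$. Also, at least $2m(r-j)$ vertices lie outside $S\cup T\cup V(P)$.

Let $y_0$ be an end of $P$, and choose new vertices $y_1,\dots,y_m\in S$, except that $y_m$ is the other end of $P$ if $F=C_k$. There remain enough vertices outside $T$ to form $2j-3$ disjoint $m$-sets in $S$ and $2(r-j)$ disjoint $m$-sets outside $S$. We wish to join $y_{i-1}$ to $y_i$, for every $i$, by two standard edges with middle vertex in $S$, using one vertex from each of these $2r-3$ sets. Fix a role in the two-edge path for each set.

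This is a perfect matching problem in a $(2r-2)$-partite $(2r-2)$-graph, whose additional part is $[m]$. Each of the two $r$-sets involved contains exactly one of the $y_i$. Therefore every vertex of this auxiliary hypergraph has degree at least $(1-O(\gamma))m^{2r-3}$. By a theorem of Daykin and H\"aggkvist~\cite{DH}, an $s$-partite $s$-graph with parts of size $m$ and minimum degree at least $(1-1/s)m^{s-1}$ has a perfect matching. This matching completes $P$ to a copy of $F$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

\subsection{Part I: Asymptotics and stability for bounded $n/k$.}
Let $n/k\to x\in[r-1,\infty)$ and $\mu=1/x$. Put $f=x^r\Phi(\mu)$. Put $f^*=(r-1)^r+(x-r+1)^r$ if $x\le2(r-1)$, and $f^*=0$ otherwise.

\begin{propo}\label{dense}
If $H$ is $C_k$-free, then $r!|H|\le(\max\{f,f^*\}+o(1))k^r$. If equality holds asymptotically, then along a subsequence one of the following holds.\\
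{\rm(A)} We have $x>r-1$ and $f\ge f^*$. Some weighting covers all but $o(n^r)$ edges, and the law of the weight of a random vertex converges to a law that attains $\Phi(\mu)$ and has an atom at $0$.\\
{\rm(B)} We have $f^*\ge f$, and $H$ differs in $o(n^r)$ edges from the disjoint union of two cliques, one of them on $(r-1+o(1))k$ vertices.
\end{propo}

\begin{proof}
The case $x=r-1$ is trivial, so let $x>r-1$. Apply Lemma~\ref{cover}. Let $y_i=|V_i|/k'$, with $y_1\ge y_2\ge\cdots$, and pass to a subsequence with $y_1\to y$. Let $e_i$ be $r!/k'^r$ times the number of covered edges in $V_i$. Clearly $e_i\le y_i^r$.

If $y_i>r-1$, we may change the size of $V_i$ to any value from $(r-1)k'$ to $n$ by deleting or adding vertices of weight zero. The number of ordered $r$-tuples with $\phi\ge1$ is a polynomial with non-negative coefficients in the number of such vertices, so it is convex. Comparing with the two extreme sizes gives $e_i\le L(y_i)+o(1)$, where $L$ is the affine function with $L(r-1)=(r-1)^r$ and $L(x)=f$.

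Suppose $x\le2(r-1)$. If $y<r-1$, then $\sum y_i^r$ is bounded away from $f^*$ by strict convexity. Otherwise $\sum e_i\le L(y)+(x-y)^r+o(1)$. This bound is strictly convex in $y\in[r-1,x]$, and takes the values $f^*$ and $f$ at the endpoints. So the inequality holds, and equality forces either $y=r-1$ and (B), or $y=x$.

Suppose $x>2(r-1)$. By \eqref{b1}, $f>x^{r-1}\ge x(r-1)^{r-1}$, so $L(u)/u$ is strictly increasing. With $u=\max\{y,r-1\}$ we get $\sum e_i\le xL(u)/u+o(1)$. Again the inequality holds, and equality forces $y=x$.

If $y=x$, reset all weights outside $V_1$ to zero and pass to a weak limit. At most $(r-1)k'$ vertices have positive weight, so we obtain (A).
\end{proof}

For $x\ge r$ we have $f>f^*$. Indeed, $f/x^{r-1}>0.39r$ by \eqref{b1}. On the other hand $f^*/x^{r-1}$ is convex on $[r,2(r-1)]$, and is less than $0.39r$ at both endpoints.

Now suppose that (A) holds with limit law $\nu_j$, and let $S_0$ be the set of vertices of weight more than $a_j/2$. All but $o(n)$ weights are within $o(1)$ of $0$ or $a_j$, so all but $o(n^r)$ covered sets belong to $A_j(S_0)$. Comparing sizes, we get
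\begin{equation}\label{close}
|S_0|\sim k/a_j\qquad\text{and}\qquad|H\triangle A_j(S_0)|=o(kn^{r-1}).
\end{equation}

\subsection{Part II: Stability for unbounded $n/k$.}

\begin{propo}\label{sparse}
Let $n/k\to\infty$, and let $H$ be $C_k$-free with $|H|\ge(\frac12-o(1))k\binom n{r-1}$. Then \eqref{close} holds with $j=1$ for some $S_0$.
\end{propo}

\begin{proof}
Fix a small $\eps>0$; constants implied in $O(\eps)$ depend only on $r$. Take $\zeta$ from Lemma~\ref{spread} with $\eps_0=\eps$, and let $L$ be the set of vertices of degree at least $\zeta n^{r-1}$. Then $|H-L|\le\eps kn^{r-1}$, and $|L|\le r^2k/\zeta$ by Lemma~\ref{assign}. Only $o(kn^{r-1})$ edges have two vertices in $L$. For $z\in L$, let $d(z)$ be the proportion of $(r-1)$-sets outside $L$ that form an edge with $z$. Then
\begin{equation}\label{sumd}
|H|=\Big(\sum_{z\in L}d(z)+O(\eps k)\Big)\binom n{r-1}.
\end{equation}

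Let $C$ be an integer, large in terms of $\eps$ and $\zeta$. Let $W$ be a random set of $Ck$ vertices outside $L$, and let $d_W(z)$ be the corresponding proportion inside $W$. Its mean is $d(z)$ and its variance is $O(1/k)$. So we can fix $W$ with $\sum_{z\in L}|d_W(z)-d(z)|=o(k)$.

Apply Lemma~\ref{cover} to the $r$-graph on $L\cup W$ formed by the edges with exactly one vertex in $L$. Discard the $o(k^r)$ exceptional edges, and the edges containing a vertex of $W$ of weight at least $\eps$. Each part has at most $2k/\eps$ such vertices. So at most $|L|(2k/\eps)|W|^{r-2}+o(k^r)\le\eps k\binom{|W|}{r-1}$ edges are discarded.

In each remaining edge, the vertex of $L$ has weight at least $2-2r\eps$. The set $L_i$ of such vertices in $V_i$ has size at most $(\frac12+O(\eps))k$. With $\theta_i=|V_i\cap W|/|W|$, it follows that
\[
\sum_{z\in L}d_W(z)\le\sum_i|L_i|\theta_i^{r-1}+\eps k\le\frac k2\sum_i\theta_i^{r-1}+O(\eps k).
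\]
As $\sum\theta_i=1$, this and \eqref{sumd} give $|H|\le(\frac12+O(\eps))k\binom n{r-1}$. The lower bound on $|H|$ also forces some $\theta_i$, say $\theta_1$, to be $1-O(\eps)$. The other parts then contribute $O(\eps k)$, so $\sum_{z\in L_1}d(z)\ge(\frac12-O(\eps))k$. Therefore $|L_1|=(\frac12+O(\eps))k$ and $|H\triangle A_1(L_1)|=O(\eps kn^{r-1})$. Now let $\eps\to0$ slowly.
\end{proof}

\subsection{Part IIIa: Exact result for $j=1$.}

\begin{propo}\label{exact1}
Let $n\ge(r-\frac12)k$, and let $H$ be $F$-free and satisfy \eqref{close} with $j=1$. If $|H|\ge N_1$ and $k$ is large, then $H\cong G_1$.
\end{propo}

\begin{proof}
Fix $\gamma>0$, small in terms of $r$. Let $S$ be the set of vertices lying in at least $\gamma n^{r-1}$ edges whose other vertices avoid $S_0$, and let $W=V(H)\setminus S$. By \eqref{close}, $|S\triangle S_0|=o(k)$. So $M=|A_1(S)\setminus H|=o(kn^{r-1})$, and $B=H[W]$ has maximum degree at most $2\gamma n^{r-1}$.

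Call $z\in S$ and $v\in W$ \emph{neighbors} if at most $\gamma n^{r-2}$ of the $r$-sets formed by $z$, $v$ and $r-2$ other vertices of $W$ are not edges. At most $rM/(\gamma n^{r-2})$ pairs are not neighbors. Call $z\in S$ \emph{weak} if it has more than $\gamma n$ non-neighbors; there are $o(k)$ weak vertices. Let $T$ be the set of $v\in W$ with more than $k/100$ non-neighbors. Then
\begin{equation}\label{Tsmall}
|T|kn^{r-2}\le100rM/\gamma,\qquad\text{and so}\qquad|T|=o(n).
\end{equation}
A \emph{bridge} is a path with one or two edges and with two ends in $W\setminus T$.

\medskip\noindent{\bf Claim.} {\it $B$ contains no family of $o(k)$ vertex-disjoint bridges having $q\ge k-2|S|$ edges in total.}

{\it Proof.} Given such a family, write $k-q=2a+b$ with $b\in\{0,1\}$, and choose $a+b\le|S|$ vertices of $S$. If $b=1$, put one of them into a one-edge bridge. Make every other chosen vertex that is weak the middle vertex of a two-edge bridge. By the definition of $S$, this can be done greedily, using new vertices of $W\setminus T$. Let $Z$ be the set of remaining chosen vertices, so $|Z|\sim k/2$.

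Assign distinct neighbors in $Z$ to the $o(k)$ ends of all the bridges. Order $Z$ cyclically so that the two vertices assigned to each bridge are consecutive, and place the bridge between them. In every other gap place a new common neighbor. If $F=P_k$, then in one of these gaps give the two vertices separate new neighbors instead. Finally, extend each pair of neighbors used to an edge, by adding $r-2$ new vertices of $W$. All these choices are possible, since at least $n-(r-1)k-o(k)\ge n/(2r)$ vertices of $W$ remain unused throughout. The result is a copy of $F$. \hfill$\Box$

\medskip
Applied to the empty family, the Claim gives $t=\ell-|S|\ge0$; also $t=o(k)$. Split $B$ into $B_0$, $B_1$ and $B_2$, according as an edge has no vertex, one vertex, or at least two vertices outside $T$. By Lemma~\ref{assign}, $|B_0|\le2rk|T|^{r-1}$.

Two edges of $B_1$ that meet exactly in a vertex of $T$ form a bridge, and by the Claim there are at most $t$ disjoint bridges of this kind. Delete the vertices of a maximal family of them. Then the link of each vertex of $T$ in $B_1$ is intersecting, so it has at most $rn^{r-2}$ members. By \eqref{Tsmall} and $k\to\infty$,
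\[
|B_0|+|B_1|\le M/2+4rt\gamma n^{r-1}.
\]

Each edge of $B_2$ is a bridge, so $B_2$ has no $2t+2$ disjoint edges. If $t\ge1$, then $|B|\le M/2+10rt\gamma n^{r-1}$, whereas $N_1-|A_1(S)|\ge t\binom{n-\ell}{r-1}$. This gives $|H|<N_1$, so $t=0$.

If $k$ is odd, the Claim now gives $B_2=\emptyset$. If $k$ is even, it shows that any two edges of $B_2$ share at least two vertices. In that case the Erd\H os--Ko--Rado Theorem~\cite{EKR} gives $|B_2|\le\binom{n-\ell-2}{r-2}$, with equality only if $B_2$ consists of all $r$-subsets of $W$ through some pair. In both cases $|H|\le N_1-M/2$. Hence $M=0$, $T=\emptyset$ and $H\cong G_1$.
\end{proof}

\subsection{Part IIIb: Exact result for $j\ge2$.}

\begin{propo}\label{exactj}
Let $k/n\to\mu\in(0,1/r]$, let $j\ge2$ be optimal, and let $H$ be $F$-free and satisfy \eqref{close}. If $|H|\ge N_j$ and $k$ is large, then $H\cong G_j$.
\end{propo}

\begin{proof}
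By Lemma~\ref{opt}, $4\le j\le r-1$. Fix $\gamma>0$, small in terms of $r$ and $\mu$. The \emph{type} $i(u)$ of a vertex $u$ is the largest $i\in[j]$ such that $u$ lies in at least $\gamma^2n^{r-1}$ edges having exactly $j-i$ other vertices in $S_0$. If there is no such $i$, put $i(u)=0$. Let $S=\{u:i(u)\ge1\}$ and $U=\{u:i(u)\ge2\}$. By \eqref{close}, both $S\triangle S_0$ and $U$ have size $o(n)$.

Let $M=|A_j(S)\setminus H|$ and $B=H\setminus A_j(S)$. Let $T$ consist of $U$ and the vertices lying in at least $\gamma n^{r-1}$ missing sets. Then $|T|=o(n)$, and we are in the setting of Section~\ref{complete}. Put
\[
t=s_j-|S|-\sum_{u\in U}\sigma_{i(u)},\qquad\text{so that }|t|=o(n).
\]

Each $u\in S$ is the middle vertex of a two-edge unit with saving $\sigma_{i(u)}$, avoiding any prescribed $o(n)$ other vertices. To obtain it, take two of the edges that witness the type of $u$, with ends in $S$ if $i(u)<j$ and outside $S$ if $i(u)=j$. Covering $T\cap S$ greedily by such units, we see from Lemma~\ref{span} that $t\ge0$.

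Let $B'$ consist of the edges of $B$ that avoid $U$ and have at most one vertex in $T$. Each $e\in B'$ is a unit with positive saving. Indeed, as $j\ge4$, we can take both ends in $S$ if $|e\cap S|=j-1$, and at least one end in $S$ if $|e\cap S|=j-2$; otherwise any ends outside $T$ will do. By Lemma~\ref{span}, $B'$ has no $t+1$ disjoint edges. Its maximum degree is at most $r\gamma^2n^{r-1}$ by the definition of types, so $|B'|\le r^2t\gamma^2n^{r-1}$.

The other edges of $B$ that avoid $U$ number at most $|T\setminus U|^2n^{r-2}\le M/2$, because $M\ge\gamma|T\setminus U|n^{r-1}/r$. Each $u\in U$ lies in at most $(h_{i(u)}-h_1+O(\gamma^2))\binom n{r-1}$ edges of $B$. Finally, moving a vertex into $S$ adds $(\beta+o(1))\binom n{r-1}$ sets to $A_j(S)$, so
\[
N_j-|A_j(S)|=\Big(t+\sum_{u\in U}\sigma_{i(u)}\Big)(\beta+o(1))\binom n{r-1}.
\]
By Lemma~\ref{opt}(b), these bounds give $|H|\le N_j-M/2-c(t+|U|)n^{r-1}$ for a constant $c>0$. Hence $M=t=0$ and $U=\emptyset$, so $B=\emptyset$ and $H=A_j(S)$ with $|S|=s_j$.
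\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
Take any sequence of extremal $r$-graphs $H$ with $k\to\infty$ and $n\ge rk$, and pass to a subsequence with $k/n\to\mu$. We have $|H|\ge\max_jN_j$. If $\mu=0$, then $H\cong G_1$ for large $k$, by Propositions~\ref{sparse} and~\ref{exact1}. If $\mu>0$, then Proposition~\ref{dense} and Theorem~\ref{tailthm} give \eqref{close} for an optimal $j$ along a further subsequence. Then $H\cong G_j$ for large $k$, by Proposition~\ref{exact1} or~\ref{exactj}. So there is no sequence of counterexamples to Theorem~\ref{main}.

If $n\ge1.04rk$, then $j=1$ by Lemma~\ref{opt}(c). This proves Corollary~\ref{cor}(a), after enlarging $k_0(r)$ if necessary. For part (b), use~\cite{KLLM} if $r\ge C_0$, and part (a) if $r<C_0$ and $k\ge k_0(r)$. The finitely many remaining pairs $(r,k)$ are covered by~\cite{KMV} once $C$ is large enough.
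\end{proof}

\section{Proof of Theorem~\ref{triple}}\label{prooftriple}

Let $r=3$. For $n\ge3k$, the proof above and Lemma~\ref{opt}(a) show that $G_1$ is the only extremal $3$-graph. So take a sequence of extremal $3$-graphs $H$ with $n\ge2k$ and $n/k\to x\in[2,3]$, and put $\mu=1/x$.

\subsection{Asymptotics.}
Let $Y=\{abc,abd\}$. Han, Sun and Wang~\cite{HSW} proved that for $0<\alpha<1/4$, an $n$-vertex $3$-graph with at most $\alpha n$ vertex-disjoint copies of $Y$ has at most $\max\{\binom{4\alpha n}3,\binom n3-\binom{n-\alpha n}3\}+o(n^3)$ edges. Give $n$ vertices i.i.d.\ weights of mean at most $\mu$, and consider the $3$-graph of covered triples. Each copy of $Y$ in it has total weight at least $2$, so with high probability there are at most $(\mu/2+o(1))n$ disjoint copies. Hence
\[
\Phi(\mu)=\max\{1-(1-\mu/2)^3,\ 8\mu^3\}\qquad\text{for }0<\mu\le1/2.
\]
Thus $\max\{f,f^*\}=\max\{x^3-(x-\frac12)^3,\ 8+(x-2)^3\}$, where the first term is larger for $x>\xi$ and the second for $x<\xi$. The two terms are attained asymptotically by $G_1$ and by two disjoint cliques, one of them on $s_3$ vertices. Proposition~\ref{dense} now gives the asymptotic statement and the failure of \eqref{old} for $x<\xi$. It also shows that $H$ satisfies (A) with $x\ge\xi$, or (B) with $x\le\xi$.

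\subsection{Exact result in case (A).}
Here $\Phi=b_1$ in a neighborhood of $\mu$. Let $\nu$ be the limit law, let $X_1,X_2$ be independent with law $\nu$, and put
\[
\alpha=\Prob(\phi(X_1,X_2,0)\ge1)=\Prob(X_1/2+X_2/2\ge1).
\]
Since $\nu$ has an atom at $0$, the measure $(1+\theta)\nu-\theta\delta_0$ is a law for small $\theta>0$, with mean at most $(1+\theta)\mu$. Under it, $\phi\ge1$ has probability $b_1(\mu)+3\theta(b_1(\mu)-\alpha)+O(\theta^2)$, and this is at most $b_1((1+\theta)\mu)$. Hence
\[
\alpha\ge b_1(\mu)-\mu b_1'(\mu)/3=1-(1-\mu/2)^2.
\]
By the case of two variables in \cite[Theorem 1.2]{CSW}, two i.i.d.\ non-negative variables of mean at most $u<2/5$ have sum at least $1$ with probability at most $1-(1-u)^2$, with equality only for the law on $\{0,1\}$ of mean $u$. So $\nu=\nu_1$. Then \eqref{close} holds with $j=1$, and since $\xi>5/2$, Proposition~\ref{exact1} gives $H\cong G_1$.

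\subsection{Exact result for paths in case (B).}
Let $S_0$ be the vertex set of the clique of order $(2+o(1))k$, and fix $\gamma>0$, small in terms of $x$. Let $S$ be the set of vertices lying in at least $\gamma^2n^2$ edges whose other two vertices are in $S_0$, and let $W=V(H)\setminus S$. Then $|S\triangle S_0|=o(n)$. Let $M$ count the non-edges inside $S$ or inside $W$, and let $T$ be the set of vertices in at least $\gamma n^2$ of them. Then $|T|=o(n)$ and $M\ge\gamma|T|n^2/3$. Let $B$ be the set of edges meeting both $S$ and $W$.

We use Lemma~\ref{span} with $j=3$. As in Part IIIb, the vertices of $T\cap S$ can be covered greedily by units of saving zero. So $t=2k-|S|\ge0$, and no family of disjoint units on $o(n)$ vertices, at most one of them one-ended, has total saving more than $t$. Note that $t=o(n)$.

\medskip\noindent{\bf Case 1: $x>2$.} Every vertex of $W\setminus T$ is an end of a path with $t+1$ edges inside $W$, which can be built greedily so as to avoid $O(1)$ prescribed vertices. Therefore no edge meets both $S\setminus T$ and $W\setminus T$, since together with such a path it would form a one-ended unit of saving more than $t$. Similarly, no edge consists of some $u\in S$ and two vertices of $W\setminus T$, as we could continue from $u$ by an edge into $S\setminus T$.

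So every edge of $B$ has two vertices in $T$, or has one vertex in $T\cap W$ and two in $S$. By the definition of $S$, we get $|B|\le(\gamma^2+o(1))|T|n^2\le M/2$.

\medskip\noindent{\bf Case 2: $x=2$.} Now $|W|=o(n)$, so $T\subset S$, and at most $|T||W|n\le M/2$ edges of $B$ meet $T$. Let $B'$ consist of the other edges of $B$. It has maximum degree at most $2\gamma^2n^2$. Each edge of $B'$ is a one-ended unit with positive saving, so $B'=\emptyset$ if $t=0$.

Two edges of $B'$ that meet exactly in a vertex of $W$ form a unit with positive saving, so there are at most $t$ disjoint units of this kind. After we delete the vertices of a maximal family of them, each vertex of $W$ has an intersecting link in $B'$. Thus for $t\ge1$ we have $|B'|\le10t\gamma^2n^2+|W|n\le tk^2/2$.

\medskip
In both cases $|B|\le M/2+tk^2/2$. Since $x\le3$,
\[
|H|=\binom{2k-t}3+\binom{n-2k+t}3-M+|B|\le\binom{2k}3+\binom{n-2k}3-\frac M2-\frac{tk^2}2.
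\]
As $H$ is extremal, $M=t=0$ and $B=\emptyset$. So $H$ is the disjoint union of two cliques, one of them on $2k$ vertices, and Theorem~\ref{triple} follows. \qed

\end{document}
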